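\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\kk}{\Bbbk}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\s}{\mathfrak s}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\X}{\mathfrak X}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{remark}
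\newtheorem{remark}[lemma]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Monogamy and nilpotent orbits of small height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simple algebraic group in characteristic $p>2$. Goodwin, Pengelly, Stewart and Thomas found the largest closed $G$-stable subvariety $\cV$ of the nilpotent cone on which Kostant's conjugacy theorem for $\fsl_2$-triples remains true. Their proof treats classical and exceptional groups separately, the latter orbit by orbit on a computer. We give a short proof by hand. The orbits in $\cV$ have height at most $2p-3$, and this bound leads to a single tangent space argument which proves conjugacy in all types, for good and bad primes alike. We also recover the description of $\cV$ by $G$-complete reducibility.
\end{abstract}
\maketitle

\section{Introduction}

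Fix an algebraically closed field $\kk$ of characteristic $p>2$ and a simple algebraic group $G$ over it, and write $\cN$ for the nilpotent cone of $\g=\Lie(G)$. By an $\fsl_2$-triple we mean a triple $(e,h,f)$ of elements of $\g$, possibly zero, such that
\[ [h,e]=2e,\qquad [h,f]=-2f,\qquad [e,f]=h. \]
Over $\C$, Kostant \cite{Kos59} proved that $e$ determines the triple up to the action of $C_G(e)$. Stewart and Thomas \cite{ST18} showed that this survives in characteristic $p$ exactly when $p$ exceeds the Coxeter number. For smaller primes one can try to rescue the theorem by confining $e$ and $f$ to a subset $\X\subseteq\cN$. In the terminology of \cite{GPST}, the set $\X$ is \emph{monogamous} if any two $\fsl_2$-triples $(e,h,f)$ and $(e,h',f')$ with $e,f,f'\in\X$ are conjugate under $C_G(e)$. Put\footnote{In \cite{GPST} the second condition is worded with `regular' in place of `distinguished'. The tables and proofs there use the condition given here, namely that the label of the orbit has an $A_{p-1}$ part. The partition $(5,5,4,2)$ in type $C_8$ with $p=5$ shows that this is the reading required.}
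\[ \cV:=\left\{x\in\cN\ \left|\ \begin{array}{l}
x^{[p]}=0,\\
x\text{ is not distinguished in a Levi subalgebra with an }A_{p-1}\text{ factor},\\
x\text{ is not subregular if }(G,p)=(G_2,3)
\end{array}\right.\right\}. \]
Our purpose is to give a simpler proof of the following result of Goodwin, Pengelly, Stewart and Thomas \cite[Theorem~1.1]{GPST}.

\begin{theorem}\label{thm:mono}
The set $\cV$ is a closed $G$-stable monogamous subvariety of $\cN$, and it contains every other such subvariety. It is the closure of the orbit listed in Table~\ref{tab:class} or Table~\ref{tab:excep}, and in particular it is irreducible.
\end{theorem}

Following Serre \cite{Ser05} and McNinch \cite{McN07}, a subalgebra of $\g$ is \emph{$G$-completely reducible}, or \emph{$G$-cr}, if it lies in a Levi subalgebra of each parabolic subalgebra containing it. A subset $\X\subseteq\cN$ is \emph{$A_1$-$G$-cr} if $\langle e,h,f\rangle$ is $G$-cr for all $\fsl_2$-triples with $e,f\in\X$. Our argument also yields the companion result \cite[Theorem~1.2]{GPST}.

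\begin{theorem}\label{thm:gcr}
The variety $\cV$ is $A_1$-$G$-cr, and it contains every closed $G$-stable $A_1$-$G$-cr subvariety of $\cN$.
\end{theorem}

The hard part of these theorems is the monogamy of $\cV$. For classical groups it is due to Goodwin and Pengelly \cite{GP}, who analyse the natural module as a representation of $\fsl_2$. For exceptional groups it is proved in \cite{GPST} by solving polynomial equations for $f$ in Magma, one orbit and one prime at a time, with further machine calculations when $p$ is bad.

We replace all of this by Propositions~\ref{prop:conj} and~\ref{prop:tame}. Leaving aside one orbit in $G_2$, each $e\in\cV$ belongs to a triple $(e,h_\phi,f_\phi)$ coming from a homomorphism $\phi:\SL_2\to G$ whose weights on $\g$ are at most $2p-3$. This is one less than the bound defining Seitz's good $A_1$-subgroups \cite{Sei00}. We show that the kernel of $(\ad e)^2$ then has no weights below $-1$. If $(e,h,f)$ is another triple, then $f-f_\phi$ lies in this kernel, so $f$ can be contracted to $f_\phi$. When $f\in\cV$ the roles of $e$ and $f$ can be exchanged, which forces them into the same orbit. Within that orbit, a brief calculation shows that every infinitesimal deformation of $f_\phi$ preserving the relations comes from $C_G(e)$.

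\begin{remark}
No result of \cite{GP}, \cite{GPST} or \cite{ST18} is assumed. For Theorem~\ref{thm:mono} we rely on the classification of nilpotent orbits and on standard facts in good characteristic, stated as Theorems~\ref{thm:class} and~\ref{thm:good}; both are also used in \cite{GPST}. Matching $\cV$ with the tables still requires an inspection, but only of the weighted Dynkin diagrams and closure order over $\C$.

Several ideas are borrowed. The triples which prove maximality are those of \cite[\S\S2.3--2.4]{GP} and \cite[\S4]{GPST}, one family of which goes back to \cite[\S2.4]{PS19}. The symmetry between $e$ and $f$ is used, in a different way, in the reduction to partial monogamy in \cite[\S3]{GPST}. Our contraction is the one familiar from Slodowy slices \cite{Slo80}, and proving that an orbit is open by comparing tangent spaces is the method of Richardson \cite{Ric67}.
\end{remark}

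\section{Preliminaries}

We take $G$ to be simply connected, and deal with other isogeny types at the end of Section~\ref{sec:proofs}. The derived subgroup $M$ of a Levi subgroup $L$ is then a direct product of simply connected simple groups, and $\m=\Lie(M)$ contains the nilpotent elements of $\fl=\Lie(L)$. Such an element $e$ is \emph{distinguished} in $\fl$, or in $\m$, if no non-trivial torus of $M$ centralises it. In that case $Z(L)^\circ$ is a maximal torus of $C_G(e)$. Every nilpotent element is distinguished in some Levi subalgebra. We write $\cN_p$ for the closed set $\{x\in\g\mid x^{[p]}=0\}$, and $e_\alpha,h_\alpha$ for the usual Chevalley elements.

A cocharacter $\tau$ gives a grading $\g=\bigoplus_i\g(\tau,i)$ and a parabolic subgroup $P_\tau$ with Lie algebra $\g(\tau,\ge0)$. We omit $\tau$ from the grading when it is understood, and write $x_i$ for the component of $x$ in degree $i$. The \emph{height} $\hgt\tau$ is the largest $i$ with $\g(\tau,i)\ne0$.

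Given a homomorphism $\phi:\SL_2\to G$, let $(e_\phi,h_\phi,f_\phi)$ be the image under $d\phi$ of the standard basis of $\fsl_2$, and set $\tau_\phi(t)=\phi(\mathrm{diag}(t,t^{-1}))$. Then $\ad h_\phi$ acts on $\g(\tau_\phi,i)$ as the scalar $i$. Some element of $\phi(\SL_2)$ interchanges $e_\phi$ with $f_\phi$ and reverses the grading.

\subsection{Nilpotent orbits and their closures}

Consider the complex simple Lie algebra with the same root system as $G$. The weighted Dynkin diagram of each of its nilpotent orbits defines a cocharacter of $G$, which we call a \emph{Dynkin cocharacter}. It is conjugate to its inverse under the Weyl group. We write $\sigma\le\tau$ for the closure order on the \emph{complex} orbits. Over $\C$, having height at most $n$ is the closed condition $(\ad x)^{n+1}=0$, so $\sigma\le\tau$ implies $\hgt\sigma\le\hgt\tau$.

We need the classification of nilpotent orbits in the following form. See \cite{Jan04,Pre03} for good primes. For bad primes see \cite[Tables~22.1.1--22.1.5]{LS12} and the summary in \cite[\S2.5]{Pre24}.

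\begin{theorem}\label{thm:class}
For each Dynkin cocharacter $\tau$ there is a nilpotent orbit $\cO_\tau\subset\g$ which meets $\g(\tau,\ge2)$ and satisfies
\begin{equation}\label{eq:dim}
\dim C_G(e)=\dim\g(\tau,0)+\dim\g(\tau,1)\qquad(e\in\cO_\tau).
\end{equation}
These orbits exhaust $\cN$, and each has the same Bala--Carter label (and, in classical types, the same partition) as its complex counterpart, with two exceptions. If $p=3$ and $(G,X)$ is $(G_2,\tilde A_1)$ or $(E_8,A_7)$, then the orbit $\cO_\tau$ attached to the complex orbit $X$ is a new one, labelled $X^{(3)}$, and the regular nilpotent elements of the Levi subalgebras of type $X$ form one further orbit.
\end{theorem}

Next we collect the properties of associated cocharacters. For (i) and (ii) see \cite[\S\S4--5]{Jan04} and \cite{Pre03}. For (iii) see \cite[\S7, Proposition~33 and Theorem~52]{McN05}. When $M$ has a factor $\SL_n$, these references should be applied to $\GL_n$.

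\begin{theorem}\label{thm:good}
Let $M$ be a simply connected semisimple group for which $p$ is good, and let $e\in\m$ be nilpotent. Then $e$ has an associated cocharacter $\tau$ in $M$. It is conjugate to the Dynkin cocharacter of $M\cdot e$, and has the following properties.
\begin{enumerate}
\item We have $e\in\m(\tau,2)$ and $\fc_\m(e)\subseteq\m(\tau,\ge0)$.
\item If $e$ is distinguished, then $\dim\m(\tau,0)=\dim\m(\tau,2)$.
\item If $e^{[p]}=0$, then $\tau$ has height at most $2p-2$ on $\m$, and there is a homomorphism $\phi:\SL_2\to M$ with $e_\phi=e$ and $\tau_\phi=\tau$. Its image is an $M$-cr subgroup.
\end{enumerate}
\end{theorem}

The agreement of labels in Theorem~\ref{thm:class} has the following consequence. If $e\in\cO_\tau$ is distinguished in $\fl$ and $p$ is good for $L$, then a cocharacter of $M=[L,L]$ associated to $e$ is $G$-conjugate to $\tau$.

A standard specialisation argument supplies all the closure relations we need.

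\begin{lemma}\label{lem:closure}
Let $\sigma$ and $\tau$ be Dynkin cocharacters.
\begin{enumerate}
\item If $e\in\cO_\tau\cap\g(\tau,\ge2)$, then $P_\tau\cdot e$ is open in $\g(\tau,\ge2)$. Hence $\overline{\cO_\tau}=G\cdot\g(\tau,\ge2)$.
\item If $\sigma\le\tau$, then $\cO_\sigma\subseteq\overline{\cO_\tau}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:dim} we have $\dim P_\tau\cdot e\ge\dim\g(\tau,\ge2)$. The set $G\cdot\g(\tau,\ge2)$ is closed, being the image of the proper morphism $G\times^{P_\tau}\g(\tau,\ge2)\to\g$. This proves (i).

The same morphism is defined and proper over $\Z$, so its image in the affine space $\g_\Z$ is closed. If $\sigma\le\tau$, this image contains all complex points of the affine subspace $\g_\Z(\sigma,\ge2)$. These points are dense in the subspace, so the image contains all of it. Taking $\kk$-points gives (ii).
\end{proof}

Let $\cO_\mu$ be the orbit assigned to $(G,p)$ by Table~\ref{tab:class} or Table~\ref{tab:excep}. These orbits are the ones found in \cite{GPST}. We have added two columns to Table~\ref{tab:excep}. The first gives $\hgt\mu$, which is the value of the weighted Dynkin diagram \cite[\S13.1]{Car93} on the highest root. The second lists some \emph{test orbits}, for use in Lemma~\ref{lem:V}.

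\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|l l|}
\hline
$G$ & $m$ & partition & \\ \hline\hline
$A_{m-1}$, $C_{m/2}$ & $a(p-1)+r$ & $((p-1)^a,r)$ & \\ \hline
$B_{(m-1)/2}$ & $p+a(p-1)+r$ & $(p,(p-1)^a)$ & $a$ even, $r=0$\\
 & & $(p,(p-1)^a,r-1,1)$ & $a$ even, $r>0$\\
 & & $(p,(p-1)^{a-1},p-2,r+1)$ & $a$ odd\\
 & $<p$ & $(m)$ & \\ \hline
$D_{m/2}$ & $p+a(p-1)+r$ & $(p,(p-1)^a,r)$ & $a$ even\\
 & & $(p,(p-1)^{a-1},p-2,r,1)$ & $a$ odd\\
 & $<p$ & $(m-1,1)$ & \\ \hline
\end{tabular}
\medskip
\caption{The orbit $\cO_\mu$ for classical groups. Here $a\ge0$ and $0\le r<p-1$.}\label{tab:class}
\end{table}

\begin{table}[ht]
\centering\small
\begin{tabular}[t]{|c|c|c|c|c|}
\hline
$G$ & $p$ & $\cO_\mu$ & $\hgt\mu$ & test orbits\\ \hline\hline
$G_2$ & $3$ & $\tilde A_1^{(3)}$ & $3$ & \\
 & $5$ & $G_2(a_1)$ & $4$ & $G_2$\\
 & $\ge7$ & $G_2$ & $10$ & \\ \hline
$F_4$ & $3$ & $A_1\tilde A_1$ & $3$ & $B_2$\\
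 & $5$ & $F_4(a_3)$ & $6$ & $B_3$, $C_3$\\
 & $7$ & $F_4(a_2)$ & $10$ & $F_4(a_1)$\\
 & $11$ & $F_4(a_1)$ & $14$ & $F_4$\\
 & $\ge13$ & $F_4$ & $22$ & \\ \hline
$E_6$ & $3$ & $A_1^3$ & $3$ & $A_3$\\
 & $5$ & $D_4(a_1)$ & $6$ & $A_5$, $D_4$\\
 & $7$ & $E_6(a_3)$ & $10$ & $D_5$\\
 & $11$ & $E_6(a_1)$ & $16$ & $E_6$\\
 & $\ge13$ & $E_6$ & $22$ & \\ \hline
\end{tabular}\quad
\begin{tabular}[t]{|c|c|c|c|c|}
\hline
$G$ & $p$ & $\cO_\mu$ & $\hgt\mu$ & test orbits\\ \hline\hline
$E_7$ & $3$ & $A_1^4$ & $3$ & $A_3$\\
 & $5$ & $A_3A_2A_1$ & $6$ & $A_5'$, $A_5''$, $D_4$\\
 & $7$ & $E_7(a_5)$ & $10$ & $D_5$\\
 & $11$ & $E_7(a_3)$ & $18$ & $E_6$\\
 & $13$ & $E_7(a_2)$ & $22$ & $E_7(a_1)$\\
 & $17$ & $E_7(a_1)$ & $26$ & $E_7$\\
 & $\ge19$ & $E_7$ & $34$ & \\ \hline
$E_8$ & $3$ & $A_1^4$ & $3$ & $A_3$\\
 & $5$ & $A_3^2$ & $7$ & $A_5$, $D_4$\\
 & $7$ & $E_8(a_7)$ & $10$ & $A_7$, $D_5$\\
 & $11$ & $E_8(a_6)$ & $18$ & $D_7$, $E_6$\\
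 & $13$ & $E_8(a_5)$ & $22$ & $E_7(a_1)$\\
 & $17$ & $E_8(a_4)$ & $28$ & $E_7$\\
 & $19$ & $E_8(a_3)$ & $34$ & $E_8(a_2)$\\
 & $23$ & $E_8(a_2)$ & $38$ & $E_8(a_1)$\\
 & $29$ & $E_8(a_1)$ & $46$ & $E_8$\\
 & $\ge31$ & $E_8$ & $58$ & \\ \hline
\end{tabular}
\medskip
\caption{The orbit $\cO_\mu$ for exceptional groups.}\label{tab:excep}
\end{table}

In every case
\begin{equation}\label{eq:ht}
\hgt\mu\le2p-3.
\end{equation}
For exceptional groups this is visible in Table~\ref{tab:excep}. For classical groups, let $V$ be the natural module. In types $A$ and $C$ the weights of $\mu$ on $V$ are at most $p-2$ in absolute value, and $\g\subseteq V\otimes V^*$. In types $B$ and $D$ they are at most $p-1$, this value occurs at most once, and $\g\cong\bigwedge^2V$.

\begin{defn}\label{def:obs}
Let $M$ be the derived subgroup of a Levi subgroup $L$. A distinguished nilpotent element $e\in\m$ is an \emph{obstruction} if either
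\begin{itemize}
\item[(O1)] $M\cong\SL_p$, so that $e$ is regular in $\m$; or
\item[(O2)] $p$ is good for $M$ and $e^{[p]}\ne0$.
\end{itemize}
When $(G,p)=(G_2,3)$ we also allow $M$ in (O1) to be the subgroup $\SL_3$ generated by the long root subgroups, and then we put $L=G$.
\end{defn}

\begin{lemma}\label{lem:V}
We have $\cV=\overline{\cO_\mu}$, and the closure of every nilpotent orbit outside $\cV$ contains an obstruction. If $(G,p)\ne(G_2,3)$, then $\cV$ is the union of the orbits $\cO_\tau$ with $\hgt\tau\le2p-3$.
\end{lemma}

\begin{proof}
Let $\cW$ be the union of the closures $\overline{\cO_\tau}$ with $\hgt\tau\le2p-3$. We first show that $\cW\subseteq\cN_p$ and that $\cW$ contains no obstruction. By Lemma~\ref{lem:closure}(i) it is enough to consider $x\in\g(\tau,\ge2)$. Jacobson's formula gives $x^{[p]}\in\g(\tau,\ge2p)=0$, which excludes (O2). Moreover $(\ad x)^{p-1}$ raises degrees by at least $2p-2$, so its image lies in $\g(\tau,\ge1)\subseteq\cN$. On the other hand, if $x\in\fsl_p$ is the upper triangular nilpotent Jordan block and $y$ is the matrix unit in position $(p,1)$, then
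\[ (\ad x)^{p-1}y=\sum_{i=0}^{p-1}x^iyx^{p-1-i} \]
is the identity matrix, which is not nilpotent. This excludes (O1).

Suppose $(G,p)\ne(G_2,3)$. We claim that each $x\in\cN$ satisfies one of the following:
\begin{itemize}
\item[(a)] $x\in\cO_\tau$ for some $\tau\le\mu$;
\item[(b)] $x$ is distinguished in a Levi subalgebra with an $A_{p-1}$ factor;
\item[(c)] $\overline{G\cdot x}$ contains an obstruction of type (O2).
\end{itemize}
Let $G$ be classical and let $\lambda$ be the partition of $x$. If $\lambda_1>p$, then $x$ is itself an obstruction of type (O2). If $p$ is a part of $\lambda$ in types $A$ and $C$, or a repeated part in types $B$ and $D$, then (b) holds. Otherwise $\lambda$ is dominated by $((p-1)^a,r)$ in types $A$ and $C$, and by $(p,(p-1)^a,r)$ in types $B$ and $D$ (by $(m)$ if $m<p$). Table~\ref{tab:class} lists the collapse of this partition, that is, the largest partition of the appropriate type below it \cite[\S6.3]{CM93}. The collapse is never very even in type $D$, so (a) holds.

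Let $G$ be exceptional. The complex Hasse diagrams, for which see \cite{FJLS}, show that every orbit lies below $\mu$, or has an $A_{p-1}$ part in its label, or lies above a test orbit; equality is allowed. Each test orbit is distinguished in a Levi subalgebra for which $p$ is good, and its height on that subalgebra is exactly $2p$. By Theorem~\ref{thm:good}(iii) it consists of obstructions of type (O2). So the claim holds for every $\cO_\tau$, by Lemma~\ref{lem:closure}(ii). The only other orbit is $A_7$ in $E_8$ with $p=3$, and it too consists of obstructions of type (O2). This proves the claim.

In case (b), the component of $x$ in the factor $\fsl_p$ is an obstruction of type (O1). It lies in $\overline{G\cdot x}$, since the other components can be contracted to zero within their own factors. Thus no element of $\cW$ satisfies (b), and so $\cW\subseteq\cV$. As $\cN_p$ is closed, no element of $\cV$ satisfies (b) or (c). Lemma~\ref{lem:closure}(ii) and \eqref{eq:ht} now give
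\[ \cV\subseteq\bigcup_{\tau\le\mu}\cO_\tau\subseteq\overline{\cO_\mu}\subseteq\cW\subseteq\cV. \]
Since $\tau\le\mu$ implies $\hgt\tau\le2p-3$, all the assertions follow.

Now let $(G,p)=(G_2,3)$, with simple roots $\alpha$ short and $\beta$ long. There are six orbits. Here $\mu=(2\alpha+\beta)^\vee$, and $\g(\mu,\ge2)$ contains root elements of both lengths. So $\overline{\cO_\mu}$ consists of the orbits $0$, $A_1$, $\tilde A_1$ and $\tilde A_1^{(3)}$, the regular and subregular orbits having larger dimension. The regular orbit is not in $\cN_p$, because $(e_\alpha+e_\beta)^{[3]}=\pm2e_{2\alpha+\beta}$. Hence $\cV=\overline{\cO_\mu}$. An obstruction of type (O1) lies in $\cN_p\setminus\cW$, so it is subregular. It therefore belongs to the closure of both orbits outside $\cV$.
\end{proof}

\subsection{Non-\texorpdfstring{$G$}{G}-cr subalgebras}

\begin{prop}\label{prop:obs}
Let $e\in\m$ be an obstruction. Then $\m$ contains an $\fsl_2$-triple $(e,h,f)$ such that $f\in\overline{M\cdot e}$ and $f^{[p]}=0$, the elements $e$ and $f$ are not $G$-conjugate, and $\s=\langle e,h,f\rangle$ is not $G$-cr.
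\end{prop}

\begin{proof}
The element $e$ is distinguished in $\fl$; in the extra case of Definition~\ref{def:obs} this holds because $e$ is subregular in $G_2$. So $Z(L)^\circ$ is a maximal torus of $C_G(e)$, and comparing ranks of centralisers shows that
\begin{equation}\label{eq:rank}
\text{no element of $\m$ fixed by a non-trivial torus of $M$ is $G$-conjugate to $e$.}
\end{equation}

In case (O1) we use a baby Verma module. Take a Jordan basis $v_0,\dots,v_{p-1}$ for $e$, put $v_{-1}=v_p=0$, and define $h$ and $f$ so that
\[ ev_i=v_{i+1},\qquad hv_i=2i\,v_i,\qquad fv_i=-i(i-1)v_{i-1}. \]
This is an $\fsl_2$-triple in which $f$ has partition $(p-1,1)$. Hence $f\in\overline{M\cdot e}$ and $f^{[p]}=0$, and $f\notin G\cdot e$ by \eqref{eq:rank}. Note that $\s$ stabilises the hyperplane $\langle v_1,\dots,v_{p-1}\rangle$.

In case (O2), grade $\m$ by a cocharacter $\tau$ associated to $e$, and put $h=d\tau(1)$. By Theorem~\ref{thm:good}(i) and (ii), the map $\ad e:\m(-2)\to\m(0)$ is bijective. So there is an $\fsl_2$-triple $(e,h,f)$ with $f\in\m(-2)$. As $\tau$ is conjugate to its inverse, Lemma~\ref{lem:closure}(i) for the factors of $M$ gives $f\in\overline{M\cdot e}$. Since $p\ge3$, both $e^{[p]}$ and $f^{[p]}$ centralise $\s$. In particular $f^{[p]}\in\fc_\m(e)\cap\m(-2p)=0$, and so $f\notin G\cdot e$.

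In both cases $\s\subseteq\m(\nu,\ge0)$ for a non-trivial cocharacter $\nu$ of $M$. In case (O1) this comes from the hyperplane, and in case (O2) we take $\nu$ associated to the non-zero element $e^{[p]}$. If $\s$ were $G$-cr, we would have $u\cdot\s\subseteq\g(\nu,0)$ for some $u\in R_u(P_\nu)$. Then $u\cdot e$ would be the component of $e$ in $\m(\nu,0)$, contrary to \eqref{eq:rank}.
\end{proof}

\section{Monogamy of \texorpdfstring{$\cV$}{V}}

We isolate the two properties of a nilpotent element on which the argument depends.

\begin{defn}\label{def:tame}
An element $e\in\cN$ is \emph{tame} if $\dim C_G(e)=\dim\fc_\g(e)$ and there is a homomorphism $\phi:\SL_2\to G$ with $e_\phi=e$ and
\begin{equation}\label{eq:tame}
\ker(\ad e)^2\subseteq\g(\tau_\phi,\ge-1).
\end{equation}
\end{defn}

The first condition says that $\Lie(C_G(e))=\fc_\g(e)$, or equivalently that the tangent space to $G\cdot e$ at each of its points $x$ is $[\g,x]$. The existence of $\phi$ shows that $G\cdot e$ is stable under non-zero scalars.

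\subsection{Conjugacy of triples}

\begin{prop}\label{prop:conj}
Let $e$ be tame, with $\phi$ as in Definition~\ref{def:tame}. Then every $\fsl_2$-triple $(e,h,f)$ with $f$ tame is $C_G(e)$-conjugate to $(e,h_\phi,f_\phi)$.
\end{prop}

\begin{proof}
Grade $\g$ by $\tau=\tau_\phi$, and put $E=\ad e$, $F=\ad f_\phi$ and $C=C_G(e)$. The elements $y$ for which $(e,[e,y],y)$ is an $\fsl_2$-triple form the closed set
\[ Y=\{y\in\g\mid E^2y=-2e,\ [Ey,y]=-2y\}. \]
It is stable under $C$ and under the maps $\rho(t):y\mapsto t^2\,\tau(t)\cdot y$ for $t\in\kk^\times$. Since $E^2(f-f_\phi)=0$, condition \eqref{eq:tame} gives $f\in f_\phi+\g(\ge-1)$. Therefore
\begin{equation}\label{eq:limit}
\lim_{t\to0}\rho(t)f=f_\phi.
\end{equation}
Each $\rho(t)f$ lies in $G\cdot f$, and $f_\phi$ is conjugate to $e$, so $e\in\overline{G\cdot f}$. The same reasoning applied to the triple $(f,-h,e)$ gives $f\in\overline{G\cdot e}$. Hence $G\cdot f=G\cdot e$, and $f$ belongs to the variety $Y_0=Y\cap G\cdot e$.

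Differentiating the equations of $Y$, we see that the tangent space $T_{f_\phi}Y_0$ is contained in the graded subspace
\[ W=\{y\in\im F\mid E^2y=0,\ FEy=[h_\phi,y]+2y\}. \]
We claim that $W\subseteq F(\ker E)$. Let $0\ne y\in W\cap\g(i-2)$. Then $FEy=iy$, and $i\ge1$ by \eqref{eq:tame}. If $p\nmid i$, then $y=F(i^{-1}Ey)$ with $Ey\in\ker E$. If $p\mid i$, write $y=Fx$ with $x\in\g(i)$. Then $[h_\phi,x]=0$, so $EFx=FEx$ and
\[ F^2Ex=FEFx=FEy=iy=0. \]
Interchanging $e$ and $f_\phi$ in \eqref{eq:tame} shows that $F^2$ is injective on $\g(\ge2)$. Thus $Ex=0$, and the claim is proved.

Since $\ker E=\Lie(C)$, the claim gives $T_{f_\phi}Y_0\subseteq T_{f_\phi}(C\cdot f_\phi)$. But $C\cdot f_\phi$ is a smooth locally closed subvariety of $Y_0$. It follows that $Y_0$ is smooth at $f_\phi$ and that $C\cdot f_\phi$ contains a neighbourhood of $f_\phi$ in $Y_0$. By \eqref{eq:limit}, we have $\rho(t)f=c\cdot f_\phi$ for some $t\ne0$ and $c\in C$. The element $\tau(t)^{-1}c\,\tau(t)$ of $C$ then sends $f_\phi$ to $f$, and hence $h_\phi=[e,f_\phi]$ to $h=[e,f]$.
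\end{proof}

\subsection{Elements of small height}

The exception in the next statement was observed in \cite[Theorem~1.7]{ST18}. We include a direct verification.

\begin{prop}\label{prop:tame}
Every $e\in\cV$ is tame, unless $(G,p)=(G_2,3)$ and $e$ lies in the orbit $\tilde A_1^{(3)}$. In that case there is no $\fsl_2$-triple $(e,h,f)$.
\end{prop}

\begin{proof}
Suppose first that $(G,p)\ne(G_2,3)$. By Lemma~\ref{lem:V} we have $e\in\cO_\tau$ with $\hgt\tau\le2p-3$. Let $e$ be distinguished in $\fl=\Lie(L)$. Distinguished complex orbits have height at least $6$ in type $F_4$ and at least $10$ in type $E$, so $p$ is good for $L$. Theorem~\ref{thm:good}(iii) gives $\phi:\SL_2\to[L,L]$ with $e_\phi=e$, and after conjugation we may assume $\tau_\phi=\tau$. Put $E=\ad e$. We shall show that
\begin{itemize}
\item[(A)] $E^2:\g(-2)\to\g(2)$ is bijective;
\item[(B)] $E:\g(j-2)\to\g(j)$ is surjective for all $j\ge1$.
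\end{itemize}

By the bound on the height and Steinberg's tensor product theorem, each $\SL_2$-composition factor of $\g$ is either a simple module $L(a)$ with $0\le a\le p-1$, or $L(b)\otimes L(1)^{[1]}$ with $0\le b\le p-3$, where $[1]$ denotes the Frobenius twist. On the former, $e$ has a single Jordan block, occupying the degrees $-a,-a+2,\dots,a$. On the latter it has two, occupying the degrees $p-b,p-b+2,\dots,p+b$ and their negatives. Since $3\le p-b\le p$, statement (A) holds on every composition factor, as does (B) for $j=1$, $j=2$ and $j>p$. These statements therefore hold on $\g$.

Now let $3\le j\le p$ and $z\in\g(j)$. The orbit $P_\tau\cdot e$ is open in $\g(\ge2)$ by Lemma~\ref{lem:closure}(i). So after multiplying $z$ by a non-zero scalar we have $e+z=ul\cdot e$, where $u\in R_u(P_\tau)$ and $l$ centralises $\tau$. The terms of degree $2$ give $l\cdot e=e$. Write $u\cdot h_\phi=h_\phi+x$ with $x\in\g(\ge1)$. Applying $u$ to the relation $[h_\phi,e]=2e$ yields
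\[ [h_\phi+x,\,e+z]=2(e+z). \]
In degree $j$ this reads $(j-2)z=Ex_{j-2}$. As $p\nmid j-2$, the proof of (B) is complete.

The Killing form of the Chevalley $\Z$-form of $\g$ can be rescaled to an integral invariant form with $(e_\alpha,e_{-\alpha})=1$ for long roots $\alpha$; see for example \cite[\S7]{CP13}. For short roots this value is $2$, or $3$ in type $G_2$. So its reduction modulo $p$ pairs $\g(-j)$ perfectly with $\g(j)$ for $j\ge1$. By (B), an element of $\g(-j)\cap\ker E$ is orthogonal to $\g(j)$, and hence is zero. Thus $E$ is injective in negative degrees. It follows that $E^2$ is injective in degrees at most $-3$, and together with (A) this gives \eqref{eq:tame}. Finally, $\fc_\g(e)$ is the kernel of the surjection $E:\g(\ge0)\to\g(\ge2)$. Its dimension is $\dim\g(0)+\dim\g(1)$, which equals $\dim C_G(e)$ by \eqref{eq:dim}. So $e$ is tame.

It remains to treat $(G,p)=(G_2,3)$, where $\cV$ consists of zero, the root elements and the orbit $\tilde A_1^{(3)}$. Zero is tame. For a root $\gamma$, take $\phi$ to be the corresponding root homomorphism, so that $\tau=\tau_\phi=\gamma^\vee$, and put $E=\ad e_\gamma$. Then $\hgt\tau\le3$ and $\g(\pm2)=\kk e_{\pm\gamma}$. The $\gamma$-strings of roots other than $\pm\gamma$ have length $1$, $2$ or $4$, and the successive structure constants along a string are $\pm1,\pm2,\pm3$. Hence $E$ is injective in negative degrees and zero in positive degrees. As $E^2e_{-\gamma}=-2e_\gamma$, we obtain \eqref{eq:tame}, and $\ker E$ has codimension one in $\Lie(P_\tau)$. The root subgroups of positive degree fix $e_\gamma$, so $P_\tau$ stabilises the line $\kk e_\gamma$. Therefore $\dim C_G(e_\gamma)\ge\dim P_\tau-1=\dim\ker E$, and $e_\gamma$ is tame.

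Keep this notation, with $\gamma$ short. By Lemma~\ref{lem:closure}(i), the orbit $\tilde A_1^{(3)}$ contains an element $e=e_\gamma+z$ with $0\ne z\in\g(3)$. Suppose that $(\ad e)^2f=-2e$. In degree $1$ this says $E^2f_{-3}=0$, so $f_{-3}=0$. In degree $2$ it then gives $f_{-2}=e_{-\gamma}$. Since $E$ vanishes on $\g(1)$, degree $3$ gives $-2z=[z,h_\gamma]=-3z$. This contradicts $z\ne0$.
\end{proof}

\section{Proof of Theorems \ref{thm:mono} and \ref{thm:gcr}}\label{sec:proofs}

Lemma~\ref{lem:V} shows that $\cV$ is the closure of the orbit in the tables. Let $(e,h,f)$ be an $\fsl_2$-triple with $e,f\in\cV$. As $(f,-h,e)$ is also an $\fsl_2$-triple, both $e$ and $f$ are tame by Proposition~\ref{prop:tame}. By Proposition~\ref{prop:conj}, the triple is $C_G(e)$-conjugate to $(e,h_\phi,f_\phi)$, where $\phi$ is chosen independently of $h$ and $f$. Hence $\cV$ is monogamous.

Suppose $e\ne0$, and take $\phi$ as in the proof of Proposition~\ref{prop:tame}. Its image $H$ is $L$-cr in a Levi subgroup $L$, either by Theorem~\ref{thm:good}(iii) or because $H=[L,L]$. An $L$-cr subgroup of $L$ is $G$-cr \cite[Proposition~3.2]{Ser05}, and the Lie algebra of a $G$-cr subgroup is $G$-cr \cite[Theorem~1]{McN07}. So $\langle e,h_\phi,f_\phi\rangle=\Lie(H)$ is $G$-cr, and $\cV$ is $A_1$-$G$-cr.

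Now let $\X\subseteq\cN$ be closed and $G$-stable, with $\X\not\subseteq\cV$. By Lemma~\ref{lem:V} it contains an obstruction $e\in\m$. The triple $(e,h,f)$ of Proposition~\ref{prop:obs} has $f\in\X$, so $\X$ is not $A_1$-$G$-cr. Since $f^{[p]}=0$ and $p$ is good for $M$, Theorem~\ref{thm:good}(iii) gives $\psi:\SL_2\to M$ with $e_\psi=f$. The element $f_\psi$ is conjugate to $f$, so it lies in $\X$ and is not conjugate to $e$. The triples $(f,-h,e)$ and $(f,h_\psi,f_\psi)$ then show that $\X$ is not monogamous. This proves both theorems when $G$ is simply connected.

Finally, let $\pi:G\to G'$ be a central isogeny; we may assume that $G$ is not of type $G_2$. The kernel of $d\pi$ is central and is fixed by $G$. The map $d\pi$ restricts to an equivariant homeomorphism of nilpotent cones which respects labels and $[p]$-th powers; see \cite[\S2.7]{Jan04}. Also, the parabolic and Levi subalgebras of $\g$ are the preimages of those of $\Lie(G')$. So both theorems pass to $G'$ once we know that every $\fsl_2$-triple $(e',h',f')$ with $e',f'\in d\pi(\cV)$ lifts to one with $e,f\in\cV$.

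Let $e,f\in\cV$ be the nilpotent preimages of $e'$ and $f'$. They are tame, and we grade $\g$ as in Definition~\ref{def:tame} for $e$. The element $z=(\ad e)^2f+2e$ lies in $\ker d\pi\subseteq\g(0)$, so $z=[e,v]$ with $v=[e,f_{-4}]\in\g(-2)$. As $z$ is central, $(\ad e)^2v=0$. Then \eqref{eq:tame} gives $v=0$, whence $(\ad e)^2f=-2e$. By symmetry $(\ad f)^2e=-2f$, and $(e,[e,f],f)$ is the required lift. \qed

\end{document}
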